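\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathptmx}

\newcommand{\G}{{\mathbf G}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{\mathcal{M}^{+}(\Omega)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sublinear equations and level sets of potentials]
{Sublinear equations and level sets\\ of potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Verbitsky on integral operators $\G$ with positive, quasi-symmetric kernels that satisfy the weak maximum principle. For $p>1$ and $0<r<p$, it states that the inequality
\[
\Vert \G(f\,d\sigma)\Vert_{L^r(\Omega,\sigma)}\le C\,\Vert f\Vert_{L^p(\Omega,\sigma)}
\]
is equivalent to the condition $\G\sigma\in L^{\frac{pr}{p-r}}(\Omega,\sigma)$, and to the existence of a positive solution, or supersolution, $u\in L^r(\Omega,\sigma)$ of the equation $u=\G(u^q\,d\sigma)$ with $q=\frac rp$.

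The proof applies the maximum principle to a sublevel set of a potential and integrates the resulting bounds for distribution functions. It needs no capacities, equilibrium measures or interpolation theorems.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\M$ be the cone of positive Radon measures on a locally compact Hausdorff space $\Omega$. Given $\sigma\in\M$ and a lower semicontinuous kernel $G\colon\Omega\times\Omega\to(0,+\infty]$, put
\[
\G(f\,d\sigma)(x)=\int_\Omega G(x,y)\,f(y)\,d\sigma(y),\quad x\in\Omega .
\]
We write $\G\sigma$ when $f\equiv1$, and $\Vert\cdot\Vert_p$ for the (quasi-)norm of $L^p(\Omega,\sigma)$.

This note concerns the weighted norm inequality
\begin{equation}\label{norm}
\Vert\G(f\,d\sigma)\Vert_r\le C\,\Vert f\Vert_p,\quad\forall f\in L^p(\Omega,\sigma),
\end{equation}
with $0<r<p$, and the sublinear integral equation
\begin{equation}\label{eqn}
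u=\G(u^q\,d\sigma),\quad 0<u<+\infty\quad d\sigma\text{-a.e.},
\end{equation}
with $0<q<1$. A \textit{positive supersolution} is a function that satisfies \eqref{eqn} with $\ge$ in place of $=$. For the Green kernel of a domain in $\R^n$, equation \eqref{eqn} is the integral form of the Dirichlet problem for $-\Delta u=\sigma u^q$. Bounded solutions on $\R^n$ were studied by Brezis and Kamin \cite{BK}, and solutions in $L^q(\Omega,\sigma)$ for general kernels by Quinn and Verbitsky \cite{QV}.

Our purpose is to give a simple proof of the following theorem of Verbitsky \cite[Theorem~1.1]{V1}. The conditions on the kernel are defined in Sec.~\ref{kernels}.

\begin{theorem}\label{main}
Let $G$ be a positive lower semicontinuous kernel on $\Omega\times\Omega$ that is quasi-symmetric and obeys the weak maximum principle, and let $\sigma\in\M$.

(i) For $1<p<+\infty$ and $0<r<p$, inequality \eqref{norm} is equivalent to the energy condition $\int_\Omega(\G\sigma)^{\frac{pr}{p-r}}\,d\sigma<+\infty$.

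(ii) For $0<q<1$ and $q<r<+\infty$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\int_\Omega(\G\sigma)^{\frac{r}{1-q}}\,d\sigma<+\infty$;
\item[(b)] inequality \eqref{norm} holds with $p=\frac rq$;
\item[(c)] equation \eqref{eqn} has a positive solution in $L^r(\Omega,\sigma)$;
\item[(d)] equation \eqref{eqn} has a positive supersolution in $L^r(\Omega,\sigma)$.
\end{enumerate}
\end{theorem}

In \cite{V1}, the implication (a)$\Rightarrow$(b) comes from a weak $(1,1)$ estimate for the quotient $\G(f\,d\sigma)/\G\sigma$ and the Marcinkiewicz interpolation theorem. That estimate (see also \cite{QV}) requires Fuglede's theorem on equilibrium measures \cite{F}, and a proof that $\sigma$ vanishes on sets of zero capacity. The other implications rely on two results of Grigor'yan and Verbitsky \cite{GV}: an iterated inequality for potentials, and a pointwise lower bound for supersolutions. Later papers, such as \cite{SV1}, \cite{SV2}, \cite{V2}, quote the theorem from \cite{V1}, and we know of no other proof.

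We assume none of these results, and make two changes in the argument. First, we bypass the quotient and prove directly that, for $f\ge0$ and $\lambda>0$,
\begin{equation}\label{distr}
\sigma\{\G(f\,d\sigma)>2\lambda\}\le\sigma\{\G\sigma>\lambda^{1-q}\}+\frac{ah}{\lambda^{q}}\int_{\{f>\lambda^q\}}f\,d\sigma ,
\end{equation}
where $a$ and $h$ are the constants of the kernel. One integration in $\lambda$ then gives (a)$\Rightarrow$(b). No extremal measure is needed, because the restriction of $\sigma$ to a sublevel set of $\G\sigma$ already has a bounded potential. Second, we prove the single cycle (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a). This removes the separate proof of necessity in (i), with its test function and truncation.

Several ingredients are borrowed. The observation about sublevel sets (Lemma~\ref{level}) is the first step in the proof of \cite[Lemma~2.5]{GV}. Cutting $f$ at a height that depends on $\lambda$ is the classical device of Wiener and Marcinkiewicz (see \cite[Ch.~I]{St}). Monotone iteration is standard, and is used in \cite{V1} with a different initial function. The lower bound \eqref{lower} below, with the same constant, is \cite[Theorem~1.3]{GV} and goes back to \cite{BK}. Our derivation of it amounts to proving the reverse iterated inequality of \cite[Remark~2.6]{GV} for the measure $u^q\,d\sigma$.

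\section{Kernels and the weak maximum principle}\label{kernels}

A measure in $\M$ is a Borel measure that is finite on compact sets and inner regular. For $\nu\in\M$ we set
\[
\G\nu(x)=\int_\Omega G(x,y)\,d\nu(y),\qquad \G^*\nu(y)=\int_\Omega G(x,y)\,d\nu(x),
\]
and we denote by $\nu_F$ the restriction of $\nu$ to a Borel set $F$.

The kernel $G$ is \textit{quasi-symmetric} if there is a constant $a\ge1$ such that $G(x,y)\le a\,G(y,x)$ for all $x,y\in\Omega$. In that case $\G^*\nu\le a\,\G\nu$. It obeys the \textit{weak maximum principle} (WMP) if there is a constant $h\ge1$ such that, for all $\nu\in\M$ and $t>0$,
\[
\G\nu\le t\ \text{ on }\operatorname{supp}(\nu)\quad\Longrightarrow\quad \G\nu\le ht\ \text{ on }\Omega .
\]

We use two basic facts about lower semicontinuous kernels (see \cite{F}): the potential $\G\nu$ is lower semicontinuous, and Fubini's theorem holds in the form $\int_\Omega\G\mu\,d\nu=\int_\Omega\G^*\nu\,d\mu$ for $\mu,\nu\in\M$. When $\Omega$ has a countable base, these are just Fatou's lemma and Tonelli's theorem. We also use the formula
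\begin{equation}\label{cake}
\int_\Omega\phi^\beta\,d\mu=\beta\int_0^\infty\mu\{\phi>\lambda\}\,\lambda^{\beta-1}\,d\lambda,\quad\beta>0,
\end{equation}
valid for any measure $\mu$ and any measurable $\phi\ge0$.

The WMP enters only through the next lemma.

\begin{lemma}\label{level}
Suppose that $G$ obeys the WMP. Let $\nu\in\M$, $t>0$, and $F=\{\G\nu\le t\}$. Then $\G\nu_F\le ht$ everywhere in $\Omega$.
\end{lemma}

\begin{proof}
The set $F$ is closed, so it contains $\operatorname{supp}(\nu_F)$. On $F$ we have $\G\nu_F\le\G\nu\le t$, and the WMP applies to $\nu_F$.
\end{proof}

\section{Energy conditions, weighted norm inequalities, and solutions}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $p>1$ and $0<r<p$, then $q=\frac rp$ satisfies $0<q<1$, $q<r$ and $\frac r{1-q}=\frac{pr}{p-r}$. Thus statement (i) is the equivalence (a)$\Leftrightarrow$(b), and it suffices to prove (ii). Let $p=\frac rq>1$. We may assume that $\sigma\ne0$.

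\smallskip
(a)$\Rightarrow$(b). It is enough to consider $f\in L^p(\Omega,\sigma)$ with $f\ge0$. Fix $\lambda>0$, and let
\[
F=\{\G\sigma\le\lambda^{1-q}\},\qquad g=f\,\chi_{\{f>\lambda^q\}}.
\]
Since $f\le\lambda^q+g$, we have $\G(f\,d\sigma)\le\lambda+\G(g\,d\sigma)$ on $F$. Hence $\G(g\,d\sigma)>\lambda$ at each point of $F$ where $\G(f\,d\sigma)>2\lambda$. By Chebyshev's inequality, Fubini's theorem, quasi-symmetry and Lemma~\ref{level},
\begin{align*}
\sigma\big(F\cap\{\G(f\,d\sigma)>2\lambda\}\big)&\le\frac1\lambda\int_F\G(g\,d\sigma)\,d\sigma\\
&=\frac1\lambda\int_\Omega g\,\G^*\sigma_F\,d\sigma\le\frac{ah}{\lambda^q}\int_\Omega g\,d\sigma .
\end{align*}
Adding $\sigma(\Omega\setminus F)$ gives \eqref{distr}. Multiply \eqref{distr} by $r\lambda^{r-1}$, integrate over $(0,\infty)$, and apply \eqref{cake} to each term. For the last term we take $d\mu=f\,d\sigma$, $\phi=f^{1/q}$ and $\beta=r-q>0$. The result is
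\begin{equation}\label{upper}
2^{-r}\int_\Omega[\G(f\,d\sigma)]^r\,d\sigma\le\int_\Omega(\G\sigma)^{\frac r{1-q}}\,d\sigma+\frac{ahr}{r-q}\int_\Omega f^p\,d\sigma .
\end{equation}
By (a), the right-hand side is bounded for $\Vert f\Vert_p\le1$, and (b) follows by homogeneity.

\smallskip
(b)$\Rightarrow$(c). Choose a compact set $K$ with $\sigma(K)>0$. As $G$ is positive and lower semicontinuous, $G\ge m$ on $K\times K$ for some constant $m>0$. Define
\[
u_0=[m\,\sigma(K)]^{\frac1{1-q}}\,\chi_K,\qquad u_{j+1}=\G(u_j^q\,d\sigma),\quad j=0,1,\ldots.
\]
Then $u_1>0$ in $\Omega$, and $u_1\ge m\,\sigma(K)\,u_0^q=u_0$ on $K$. By induction the sequence $(u_j)$ is non-decreasing. By (b) and induction, each $u_j$ lies in $L^r(\Omega,\sigma)$, and
\[
\Vert u_j\Vert_r\le\Vert u_{j+1}\Vert_r\le C\,\Vert u_j^q\Vert_p=C\,\Vert u_j\Vert_r^q .
\]
Hence $\Vert u_j\Vert_r^{1-q}\le C$. By monotone convergence, $u=\lim_j u_j$ is a positive solution of \eqref{eqn} with $\Vert u\Vert_r^{1-q}\le C$.

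\smallskip
The implication (c)$\Rightarrow$(d) is trivial.

\smallskip
(d)$\Rightarrow$(a). Let $u\in L^r(\Omega,\sigma)$ be a positive supersolution, and let $d\nu=u^q\,d\sigma$. Then $\nu\in\M$, because $u^q\in L^p(\Omega,\sigma)$ is locally integrable. For $\sigma$-almost every $x$ we have $\G\nu(x)\le u(x)<+\infty$. Fix such an $x$, and set $d\omega(y)=G(x,y)\,d\nu(y)$, so that $\omega(\Omega)\le u(x)$. Up to a $\sigma$-null set, $\{u<t\}$ is contained in $\{\G\nu\le t\}$, so Lemma~\ref{level} gives $\omega\{u<t\}\le ht$ for all $t>0$. Using \eqref{cake} with $\phi=1/u$ and $\lambda=1/t$, we obtain
\begin{equation}\label{lower}
\begin{aligned}
\G\sigma(x)=\int_\Omega u^{-q}\,d\omega&=q\int_0^\infty\omega\{u<t\}\,\frac{dt}{t^{1+q}}\\
&\le q\int_0^\infty\min\{ht,\,u(x)\}\,\frac{dt}{t^{1+q}}=\frac{h^q}{1-q}\,u(x)^{1-q}.
\end{aligned}
\end{equation}
Raising this to the power $\frac r{1-q}$ and integrating against $\sigma$ proves (a).
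\end{proof}

The remarks below are not needed for the theorem. They record what else the same argument gives.

\begin{remark}
{\rm Let $s=\frac{pr}{p-r}$, $q=\frac rp$ and $p'=\frac p{p-1}=\frac r{r-q}$. The least constant $C$ in \eqref{norm} satisfies
\[
(1-q)\,h^{-q}\,\Vert\G\sigma\Vert_s\le C\le2^{1+\frac1r}\,(ahp')^{\frac1p}\,\Vert\G\sigma\Vert_s .
\]
The left inequality is \eqref{lower} combined with $\Vert u\Vert_r^{1-q}\le C$. For the right one, scale $f$ so that the two terms on the right of \eqref{upper} are equal.}
\end{remark}

\begin{remark}
{\rm The chain (b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(a) does not use quasi-symmetry, and it holds for every $r>0$. Indeed, $r>q$ was used there only to see that $\nu$ is locally finite. This also follows from $\G\nu(x)<+\infty$ at one point $x$, since $G(x,\cdot)$ has a positive lower bound on each compact set. On the other hand, the constant in \eqref{upper} blows up at the end-point $r=q$, that is, $p=1$, where (a)$\Rightarrow$(b) is false \cite[Sec.~4]{V1}.}
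\end{remark}

\begin{remark}
{\rm In the proof of Theorem~\ref{main}, strict positivity of $G$ was used only for (b)$\Rightarrow$(c). If $G$ is merely non-negative and $\sigma$ is sigma-finite, then (a), (b) and (d) are still equivalent. To get (b)$\Rightarrow$(d), take a positive function $u_0\in L^r(\Omega,\sigma)$ and let $u_{j+1}=u_0+\G(u_j^q\,d\sigma)$. This sequence is non-decreasing, and
\[
\Vert u_j\Vert_r^r\le\Vert u_{j+1}\Vert_r^r\le2^r\big(\Vert u_0\Vert_r^r+C^r\,\Vert u_j\Vert_r^{qr}\big)<+\infty .
\]
Since $q<1$, it is bounded in $L^r(\Omega,\sigma)$, and its limit is a positive supersolution.}
\end{remark}

\end{document}
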